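# Mixing sets for rigid actions: which groups satisfy Ryzhikov's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryzhikov proved that every zero-density subset of $\mathbb Z^d$ is a mixing set for a rigid action, and asked what happens in other groups. We answer this for all infinite finitely generated groups, measuring density by a random walk. Every set of zero lower density is a mixing set for a rigid action if and only if the group is virtually abelian and its holonomy spans a division algebra. If the group is not virtually abelian, mixing along one set of zero lower density already implies mild mixing. For non-amenable, elementary amenable and linear groups, this set can be taken of density zero. We also settle the problem for all countable abelian groups, and characterize the mixing sets of rigid actions of countable virtually abelian groups.

## 1. Introduction

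Let $G$ be a countably infinite group. An *action* is a measure-preserving action $T$ of $G$ on a standard probability space $(\Omega,m)$, where $m$ is not a point mass. We write $g_j\to\infty$ if $g_j$ eventually leaves every finite set. The action is

- *mixing along* $M\subset G$ if $m(T_gU\cap U')\to m(U)m(U')$ as $g\to\infty$ in $M$, for all measurable $U,U'$;
- *rigid* if there are $g_j\to\infty$ with $m(T_{g_j}U\triangle U)\to0$ for all $U$;
- *mildly mixing* if there are no $g_j\to\infty$ and $U$ with $0<m(U)<1$ and $m(T_{g_j}U\triangle U)\to0$.

In the first case $M$ is a *mixing set* for $T$. If $M$ is infinite, $T$ is then weakly mixing. We say that $M$ *forces mild mixing* if every action mixing along $M$ is mildly mixing.

### Previous results

Bergelson asked whether a zero-density subset of $\mathbb N$ can force mild mixing. Ryzhikov [R] showed that it cannot: every zero-density subset of $\mathbb N$ is a mixing set for a rigid transformation. More generally, it suffices that the complement contain the intervals $[ka_i,ka_i+L_i]$, $1\le k\le i$, for some $a_i,L_i\to\infty$. He gave the zero-density theorem for $\mathbb Z^d$ as well, and posed the problem for general groups.

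El Abdalaoui and Adams [AA] gave finite-measure rank-one constructions, including $\frac r{r+1}$-rigid ones. They showed that the mixing sets of weakly mixing $\frac12$-rigid transformations are exactly the sets with thick complement. They also treated non-mixing actions of countable abelian groups using the Host–Parreau theorem. I know of no earlier determination of the groups for which Ryzhikov's theorem holds.

### New results

For finitely generated $G$, fix any finitely supported symmetric probability measure $\mu$ whose support generates $G$ and contains $e$. Let $\mu^n$ be its convolution powers and $h=\lim H(\mu^n)/n$ its asymptotic entropy. As in [T], we measure density by $\mu^n$. Call $M$

$$\textit{null}\ \text{ if }\ \lim_n\mu^n(M)=0,\qquad\quad \textit{lower null}\ \text{ if }\ \liminf_n\mu^n(M)=0 .$$

On $\mathbb Z^d$, by the local limit theorem, these are the usual notions of zero density and zero lower density in centred cubes.

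**Theorem A (Bergelson's question).** *Let $G$ be infinite and finitely generated.*

1. *If $G$ is virtually abelian, every lower null set is a mixing set for a free action that is not mildly mixing.*
2. *If $G$ is not virtually abelian, some lower null set forces mild mixing.*
3. *The set in (2) can be taken null if $h>0$, or if a finite-index subgroup of $G$ maps onto $\mathbb Z$. One of these holds whenever $G$ is non-amenable, elementary amenable or linear.*

Suppose $G$ has a normal subgroup $A\cong\mathbb Z^d$ of finite index. Its *holonomy algebra* is the $\mathbb Q$-span in $M_d(\mathbb Q)$ of the matrices by which $G$ acts on $A$ by conjugation. Up to isomorphism it does not depend on $A$.

**Theorem B (Ryzhikov's problem).** *For an infinite finitely generated group $G$, the following are equivalent.*

1. *Every lower null set is a mixing set for a rigid action.*
2. *$G$ is virtually abelian and its holonomy algebra is a division algebra.*

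*If $h>0$, or a finite-index subgroup maps onto $\mathbb Z$, then "lower null" may be replaced by "null".*

Thus Ryzhikov's theorem holds for the infinite dihedral group, and for $\mathbb Z^2\rtimes\mathbb Z/4$ with the rotation action. It fails for the Klein bottle group, whose algebra is $\mathbb Q\times\mathbb Q$, although no null set forces mild mixing there. In the Heisenberg group, the lamplighter group and non-abelian free groups, a null set does force mild mixing.

For the groups not covered by Theorem A(3), all of which are amenable, I obtain only a lower null set. I do not know whether it can always be taken null.

The positive statements come from an exact criterion. Let $G$ be countable, with an abelian normal subgroup $A$ of finite index. Put $\Lambda_0=\mathbb Z\cdot\mathrm{id}\subset\operatorname{End}(A)$, and let $\Lambda_1\subset\operatorname{End}(A)$ be the ring generated by the conjugations by elements of $G$. For $\Lambda\in\{\Lambda_0,\Lambda_1\}$, call $M$ *$\Lambda$-avoidable* if there is an infinite set $D\subset A$ such that

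$$M\cap x\,\lambda(D)\,y\quad\text{is finite for all }\lambda\in\Lambda\text{ and }x,y\in G.$$

**Theorem C.** *A set $M\subset G$ is a mixing set for an action that is not mildly mixing if and only if it is $\Lambda_0$-avoidable. It is a mixing set for a rigid action if and only if it is $\Lambda_1$-avoidable. In both cases the action can be taken free and Gaussian.*

For $G=\mathbb Z$, this shows in particular that Ryzhikov's interval condition is necessary.

Recall that a subset of an abelian group has zero upper Banach density exactly when every invariant mean vanishes on it.

**Theorem D.** *Let $G$ be a countably infinite abelian group. If for every $k\ge1$ the subgroup $kG$ is finite or has finite index, then every set of zero upper Banach density is a mixing set for a free rigid action. Otherwise, some set of zero upper Banach density forces mild mixing.*

So Ryzhikov's theorem holds for $\mathbb Q^d$, $\mathbb Q/\mathbb Z$ and $\bigoplus_{\mathbb N}\mathbb Z/p$ with $p$ prime. It fails for $\bigoplus_{\mathbb N}\mathbb Z$ and $\bigoplus_{\mathbb N}\mathbb Z/4$.

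The main work is Theorem A(2) and (3). If $a$ and $g$ almost fix a set $U$, then so does $g^{-1}ag$. We show that $g^{-1}ag$ is atypical for the random walk when $g$ is typical. The proof uses Martin kernels when $h>0$ (§5) and harmonic cocycles when $h=0$ (§6).

## 2. Proof of Theorem C

**Lemma 1.** *Let $G$ be any countable group, let $T$ be mixing along $M$, and let $0<m(U)<1$. Put $\|g\|=m(T_gU\triangle U)$ and $\beta=m(U)(1-m(U))$.*

*(a) The function $\|\cdot\|$ is symmetric and subadditive. For all $x,y\in G$, the set $\{g:\|g\|\le\beta,\ xgy\in M\}$ is finite.*

*(b) If there are $g_j\to\infty$ with $\|g_j\|\to0$, then every finite-index subgroup contains such a sequence. The same holds for rigidity sequences.*

*Proof.* (a) The first assertion is clear. If $g\to\infty$ with $xgy\in M$, then
$$m(T_gU\cap U)=m(T_{xgy}T_{y^{-1}}U\cap T_xU)\to m(U)^2,$$
so $\|g\|\to2\beta$.

(b) Pass to a subsequence in one left coset. Then use $g_j^{-1}g_{n(j)}$, with $n(j)$ growing fast enough. ∎

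### Necessity

Suppose $T$ is mixing along $M$ but not mildly mixing. Lemma 1(b) gives a set $U$ and $a_j\to\infty$ in $A$ with $\|a_j\|\to0$. Then $\|\lambda a_j\|\to0$ for every $\lambda\in\Lambda_0$.

If $T$ is rigid, take $(a_j)$ to be a rigidity sequence in $A$. Then $\|x^{-1}a_jx\|\to0$ for every $x$, so $\|\lambda a_j\|\to0$ for every $\lambda\in\Lambda_1$.

In each case Lemma 1(a) shows that $D=\{a_j\}$ witnesses avoidability.

### Sufficiency

We use a Riesz product, the spectral counterpart of the construction in [R]. Write $A$ additively, and let $D$ witness $\Lambda$-avoidability. The additive group of $\Lambda$ is finitely generated, being a quotient of $\mathbb Z$ or of $\mathbb Z[G/A]$.

*Step 1: normalizing $D$.* By a diagonal argument, choose distinct $d_n\in D$ such that, for each $\lambda\in\Lambda$, the sequence $\lambda d_n$ is eventually constant or tends to infinity. The $\lambda$ of the first kind form an additive subgroup $I$, and $\mathrm{id}\notin I$.

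Since $I$ is finitely generated, after discarding finitely many terms $\lambda d_n$ is constant for all $\lambda\in I$. Replace $d_n$ by $d_n-d_1$. The new sequence still witnesses avoidability, and $Id_n=0$.

With $W=\Lambda/I$, each map $w\mapsto wd_n$ is now a homomorphism $W\to A$. For every $w\ne0$ and every finite $F\subset G$,
$$wd_n\notin F\cup FMF\quad\text{for all large }n.\tag{1}$$

*Step 2: a positive definite function.* Let $(W_j)$ be a Følner sequence in $W$. Put $f_j(0)=1$ and
$$f_j(w)=\Big(1-\frac1j\Big)\frac{|W_j\cap(W_j+w)|}{|W_j|}\qquad(w\neq0).$$
Each $f_j$ is positive definite with finite support $L_j$, and $f_j\to1$ pointwise.

Fix finite sets $F_j\uparrow G$ and put $\varphi_0=\delta_0$. Suppose $\varphi_{j-1}$ has been defined on $A$, with finite support $\Sigma_{j-1}$. By (1), we can choose $a_j=d_n$ with $n\ge j$ such that

- $wa_j\notin\Sigma_{j-1}-\Sigma_{j-1}$ for every nonzero $w\in L_j-L_j$;
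- $(\Sigma_{j-1}+wa_j)\cap F_jMF_j=\varnothing$ for every nonzero $w\in L_j$.

Define
$$\varphi_j=\varphi_{j-1}*\sum_wf_j(w)\,\delta_{wa_j}.$$
This is positive definite, since both factors have nonnegative Fourier transform. By the first condition, the sets $\Sigma_{j-1}+wa_j$, $w\in L_j$, are disjoint. Hence
$$\varphi_j(\sigma+wa_j)=\varphi_{j-1}(\sigma)f_j(w)\qquad(\sigma\in\Sigma_{j-1},\ w\in L_j).$$

In particular $\varphi_j$ agrees with $\varphi_{j-1}$ on $\Sigma_{j-1}$. So the $\varphi_j$ converge pointwise to a positive definite function $\varphi$ with the following properties:

- $\varphi(0)=1$, and $0\le\varphi<1$ elsewhere;
- $\varphi(\lambda a_j)\to1$ for every $\lambda\in\Lambda$;
- $\operatorname{supp}\varphi\cap xMy$ is finite for all $x,y\in G$.

*Step 3: the action.* Extend $\varphi$ by zero to $G$; it remains positive definite. Let $T$ be the shift action on the centred Gaussian process $(Z_x)_{x\in G}$ with $\mathbb EZ_xZ_y=\varphi(x^{-1}y)$. It is free, because $Z_g\ne Z_e$ almost surely for $g\ne e$.

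For finite $F\subset G$ and all but finitely many $g\in M$, the vectors $(Z_x)_{x\in F}$ and $(Z_{gx})_{x\in F}$ are uncorrelated, hence independent. Therefore $T$ is mixing along $M$.

Finally,
$$\mathbb E(Z_{a_jx}-Z_x)^2=2-2\varphi(x^{-1}a_jx).$$
For $x=e$ this tends to $0$, so $U=\{Z_e>0\}$ shows that $T$ is not mildly mixing. If $\Lambda=\Lambda_1$, it tends to $0$ for every $x$, so $T$ is rigid. ∎

## 3. Abelian and virtually abelian groups

We first observe that
$$\lambda A\cup\ker\lambda\ \text{ is not $\Lambda$-avoidable, for any }\lambda\in\Lambda.\tag{2}$$
Indeed, if $D\subset A$ is infinite, then either $\lambda D$ is infinite or a coset of $\ker\lambda$ contains infinitely many points of $D$.

**Proof of Theorem D.** Take $A=G$, so that $\Lambda_0=\Lambda_1$.

If $kG$ is infinite and of infinite index, then $kG\cup\ker k$ is a union of two infinite-index subgroups. It has zero upper Banach density, and it forces mild mixing by (2) and Theorem C.

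Now suppose there is no such $k$, and let $M$ have zero upper Banach density. Fix an invariant mean $\theta$. If $kG$ has finite index, the image of $\theta$ under $g\mapsto kg$ is a $kG$-invariant mean. Averaging its translates over coset representatives gives an invariant mean, which vanishes on $M$. Hence
$$\theta\{g:kg+x\in M\}=0\qquad\text{for every }x\in G.$$
List these countably many sets, over all such $k\in\mathbb Z$ and all $x$. Choose distinct elements $d_j$ with $d_j$ outside the first $j$ sets. Then $D=\{d_j\}$ witnesses avoidability, since the remaining $k$ have $kD$ finite. Theorem C applies. ∎

From now on $G$ is infinite and finitely generated. Let $X_n=s_1\cdots s_n$, with the $s_i$ independent of law $\mu$. Let $B(R)$ be the ball of radius $R$ for the generating set $\operatorname{supp}\mu$. We use three elementary facts.

**(W1)** *Cosets of infinite-index subgroups are null. In particular, finite sets are null.*

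The Markov operator $P$ on $\ell^2(G/H)$ is self-adjoint, has spectrum in $[-1+2\mu(e),1]$, and has no nonzero fixed vector. So $\mu^n(xH)=\langle P^n\delta_H,\delta_{xH}\rangle\to0$. Right cosets follow by symmetry.

**(W2)** $\|\mu^{n+1}-\mu^n\|_1\to0$.

Since $\mu(e)>0$, the measure $\mu^n$ is a binomial mixture of the convolution powers of a fixed measure. The corresponding binomial laws for $n$ and $n+1$ have total variation distance tending to $0$.

**(W3)** *Given countably many null sets, there is a null set containing all but finitely many points of each.*

We may assume the sets $N_i$ increase. Choose increasing $n_i$ with $\mu^n(N_i)<1/i$ for $n\ge n_i$. The set $\bigcup_i(N_i\setminus B(n_i))$ has $\mu^n$-measure less than $1/i$ when $n_i\le n<n_{i+1}$.

**Proof of Theorem A(1), and of Theorem B for virtually abelian $G$.** Let $A\cong\mathbb Z^d$ be normal of finite index. We claim that *if every nonzero element of $\Lambda$ is injective, then every lower null set $M$ is $\Lambda$-avoidable.*

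The Gaussian lower bound of Hebisch and Saloff-Coste [HS] gives $\mu^n(g)\ge cn^{-d/2}$ for all large $n$ and all $g\in B(\sqrt n)$. Hence
$$|M\cap B(\sqrt n)|=o(n^{d/2})$$
along a subsequence.

Fix finite sets $L\subset\Lambda\setminus\{0\}$ and $F\subset G$. For some $\varepsilon>0$ and all large $n$, each map $a\mapsto x\lambda(a)y$, with $\lambda\in L$ and $x,y\in F$, injects $\mathbb Z^d\cap[-\varepsilon\sqrt n,\varepsilon\sqrt n]^d$ into $B(\sqrt n)$. By counting, infinitely many $a\in A$ are sent outside $M$ by all these maps. Choosing distinct such elements along exhaustions $L_j$ and $F_j$ proves the claim.

The claim always applies to $\Lambda_0$, so Theorem C gives Theorem A(1).

An invertible matrix has its inverse in the algebra it generates. So the holonomy algebra is a division algebra exactly when every nonzero element of $\Lambda_1$ is injective. In that case the claim and Theorem C give the required rigid actions.

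Otherwise some $\lambda\in\Lambda_1$ has rank strictly between $0$ and $d$. Then $\lambda A\cup\ker\lambda$ is null by (W1). By (2) and Theorem C, no rigid action is mixing along it. ∎

## 4. From conjugation to sets that force mild mixing

From now on $G$ is not virtually abelian. Put $c_a(g)=g^{-1}ag$, and let $\Phi$ be the subgroup of elements with finite conjugacy class.

The subgroup $\Phi$ has infinite index. Otherwise it would be finitely generated, and its centre would have finite index in $G$. So $\Phi$ is null.

For $a\notin\Phi$, the nonempty fibres of $c_a$ are cosets of an infinite-index centralizer. They are therefore null, and $c_a(X_n)\to\infty$ in probability.

**Lemma 2.** *Let $G_0\le G$ have finite index, and let $M\supset\Phi$. Suppose that for each $a\in G_0\setminus\Phi$, as $g\to\infty$ in $G_0\setminus M$, the element $c_a(g)$ tends to infinity and eventually lies in $M$. Then $M$ forces mild mixing.*

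*Proof.* Suppose not. Lemma 1 gives $g_j\to\infty$ in $G_0$ with $\|g_j\|\to0$, and $g_j\notin M$ for large $j$. Fix $a=g_i\notin M$ with $\|a\|<\beta/2$. Then $a\notin\Phi$, so $c_a(g_j)\to\infty$ and $c_a(g_j)\in M$ for large $j$. But also $\|c_a(g_j)\|\le\beta$ for large $j$. This contradicts Lemma 1(a). ∎

**Lemma 3.** *(a) Let $G_0\le G$ have finite index. Suppose that for every $a\in G_0\setminus\Phi$ there is a null set $N_a$ such that $\{g\in G_0:c_a(g)\notin N_a\}$ is null. Then some null set forces mild mixing.*

*(b) Suppose that for every finite $F\subset G$ and every $\varepsilon>0$, there are arbitrarily large $n$ for which some $E\subset G$ satisfies*
$$\mu^n(E)\ge1-\varepsilon,\qquad\sum_{a\in F}\mathbb P\big(c_a(X_n)\in E\big)\le\varepsilon .$$
*Then some lower null set forces mild mixing.*

*Proof.* (a) Apply (W3) to the sets $N_a$, the sets $\{g\in G_0:c_a(g)\notin N_a\}$, and the fibres of $c_a$, for all $a\in G_0\setminus\Phi$. Add $\Phi$ to the resulting set and apply Lemma 2.

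(b) Enumerate $G\setminus\Phi=\{a_1,a_2,\dots\}$. We construct finite sets $D_j$ inductively. Given $D_l$ for $l<j$, form the finite set
$$C_j=B(j)\cup\bigcup_{l<j}\Big(D_l\cup\bigcup_{i\le l}c_{a_i}(D_l)\Big).$$
Take $n=n_j\geq j$ and $E$ as in the hypothesis, for $F=\{a_1,\dots,a_j\}$ and $\varepsilon=1/j$. Put
$$D_j=\big\{g\in E\cap B(n_j):\ g\notin\Phi\cup C_j,\ \ c_{a_i}(g)\notin E\cup C_j\text{ for all }i\le j\big\}.$$
The sets $\Phi$, $C_j$ and $c_{a_i}^{-1}(C_j)$ are null. So $\mu^{n_j}(D_j)\ge1-3/j$ if $n_j$ is large enough.

Then $M=G\setminus\bigcup_jD_j$ is lower null and contains $\Phi$. For $i\le j$, the set $c_{a_i}(D_j)$ misses $B(j)$. It also misses every $D_l$:

- for $l<j$, because $D_l\subset C_j$;
- for $l=j$, because $D_j\subset E$;
- for $l>j$, because $c_{a_i}(D_j)\subset C_l$.

Hence Lemma 2 applies with $G_0=G$. ∎

The next two sections both use the following observations. First, $Y_n=c_a(X_n)$ is a Markov chain:
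$$Y_{n+k}=S^{-1}Y_nS,\qquad\text{with $S$ of law $\mu^k$ and independent of }Y_n.\tag{3}$$
Second, by Bonferroni's inequality, for events $A_1,\dots,A_r$,
$$\mathbb P(A_i\cap A_j)\le2r^{-2}\ \text{ for all }i\ne j\quad\Longrightarrow\quad\sum_i\mathbb P(A_i)\le2.\tag{4}$$

## 5. Positive entropy

**Proposition 4.** *If $h>0$, the hypothesis of Lemma 3(a) holds with $G_0=G$.*

Since $h>0$, the walk is transient. Put
$$\mathcal G(y)=\sum_{n\ge0}\mu^n(y),\qquad \ell(y)=-\log\frac{\mathcal G(y)}{\mathcal G(e)},\qquad K(x,y)=\frac{\mathcal G(x^{-1}y)}{\mathcal G(y)}.$$
The Green length $\ell$ is nonnegative, symmetric and subadditive. Thus $|\log K(x,y)|\le\ell(x)$. We use three known results.

- **Martin convergence** [W, §24]. For each $x$, $K(x,X_n)$ converges almost surely to a limit $K_\infty(x)$. This limit is the density of the harmonic measure from $x$ with respect to that from $e$, so $\mathbb EK_\infty(x)=1$.
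- **Shannon's theorem** [KV]. Almost surely, $-\frac1n\log\mu^n(X_n)\to h$.
- **Green speed** [BHM, Theorem 1.1]. Almost surely, $\ell(X_n)/n\to h$. By boundedness the convergence also holds in $L^1$.

*Proof of Proposition 4.* Let $S_k$ have law $\mu^k$ and be independent of everything else.

*Step 1. As $k\to\infty$, $-\frac1k\log K_\infty(S_k)\to h$ in probability.*

By symmetry of $\mu$,
$$\mathbb E[-\log K(S_k,X_n)]=\mathbb E\ell(X_{n+k})-\mathbb E\ell(X_n).$$
As $n\to\infty$, the left side tends to $\mathbb E[-\log K_\infty(S_k)]$ by bounded convergence. The right side has Cesàro limit $kh$. So the nonnegative variable $\ell(S_k)+\log K_\infty(S_k)$ has expectation $o(k)$. Since $\ell(S_k)/k\to h$ in probability, the claim follows.

*Step 2. Put $R(x,y)=\mathcal G(x^{-1}yx)/\mathcal G(y)$. For each fixed $x$, $R(x,X_n)$ converges in law to $K_\infty(x)K'_\infty(x)$, where $K'_\infty$ is an independent copy of $K_\infty$.*

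Since $\mathcal G$ is symmetric,
$$R(x,y)=K(x,yx)\,K(x,y^{-1}).$$
Choose $l$ with $\mu^l(x)>0$. For every $\varepsilon>0$,
$$\mu^l(x)\,\mathbb P\big(|K(x,X_nx)-K(x,X_n)|>\varepsilon\big)\le\mathbb P\big(|K(x,X_{n+l})-K(x,X_n)|>\varepsilon\big)\to0 .$$

Let $q=\lfloor n/2\rfloor$. It follows that $K(x,X_nx)-K(x,s_1\cdots s_q)\to0$ in probability. The reversed increments $s_n^{-1},\dots,s_1^{-1}$ are also independent of law $\mu$. So likewise
$$K(x,X_n^{-1})-K(x,s_n^{-1}\cdots s_{n-q+1}^{-1})\to0$$
in probability. The two approximating variables are independent, and each converges in law to $K_\infty(x)$. This proves the claim.

*Step 3. Typical elements are good.*

Fix $r\ge2$ and put $\delta=r^{-2}$. Call $y$ *$k$-good* if
$$\text{(i)}\ \ \sum_x\mu^k(x)R(x,y)<e^{hk/4}\qquad\text{and}\qquad\text{(ii)}\ \ \mathbb P\big(R(S_k,y)\ge e^{-3hk/2}\big)<\delta .$$

For fixed $x$, the function $R(x,\cdot)$ is bounded, so Step 2 gives $\mathbb ER(x,X_n)\to1$. Markov's inequality and Step 2 therefore yield
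$$\limsup_n\mathbb P(X_n\text{ is not $k$-good})\le e^{-hk/4}+\delta^{-1}\,\mathbb P\big(K_\infty(S_k)K'_\infty(S_k)\ge e^{-3hk/2}\big).$$
By Step 1, the right side tends to $0$ as $k\to\infty$. Using also Shannon's theorem, choose $k_0$ such that, for all $k\ge k_0$, the right side is at most $\delta$ and
$$\mathbb P\big(\mu^k(S_k)<e^{-5hk/4}\big)\le\delta .$$

*Step 4. If $k\ge k_0$ and $y$ is $k$-good, then $S_k^{-1}yS_k$ is $k$-good with probability at most $2\delta$.*

Suppose $y'=x^{-1}yx$ is $k$-good. We have $R(x^{-1},y')=1/R(x,y)$. Keeping only the term $x^{-1}$ in condition (i) for $y'$ gives
$$R(x,y)>\mu^k(x)\,e^{-hk/4}.$$
So either $\mu^k(x)<e^{-5hk/4}$ or $R(x,y)\ge e^{-3hk/2}$. For $x=S_k$, each alternative has probability at most $\delta$.

*Step 5. Construction of $N_a$.*

Let $a\notin\Phi$ and $Y_n=c_a(X_n)$. Let $E_r$ be the set of elements that are $k$-good for all $k\in\{k_0,2k_0,\dots,rk_0\}$. By Step 4, (3) and (4),
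$$\sum_{i=1}^r\mathbb P(Y_{n+ik_0}\in E_r)\le2\qquad\text{for every }n.$$
Together with Step 3 and (W2), this gives
$$\limsup_n\mathbb P(X_n\notin E_r)\le\frac1r,\qquad\limsup_n\mathbb P(Y_n\in E_r)\le\frac2r .$$

Take $r=2^j$, and choose $n_j$ such that both probabilities are at most $2^{2-j}$ for $n\ge n_j$. Choose finite sets $F_j\uparrow G$ with $F_j\supset B(n_j)\cup c_a(B(n_j))$, and put
$$N_a=\bigcup_{j\ge1}\big((F_{j+1}\setminus F_j)\setminus E_{2^j}\big).$$
When $n<n_j$, neither $X_n$ nor $Y_n$ can lie in $F_{j+1}\setminus F_j$. Hence, for all $n$ and $J$,
$$\mathbb P(X_n\in N_a)\le\mathbb P(X_n\in F_J)+2^{3-J},\qquad \mathbb P(Y_n\notin N_a)\le\mathbb P(Y_n\in F_J)+2^{3-J}.$$
Both $X_n$ and $Y_n$ tend to infinity in probability. So both left sides tend to $0$, as required. ∎

## 6. Weakly mixing harmonic cocycles

Let $\pi$ be an orthogonal representation of $G$ on a real Hilbert space $\mathcal H$. A *harmonic cocycle* is a map $b:G\to\mathcal H$ such that
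$$b(gg')=b(g)+\pi(g)b(g')\qquad\text{and}\qquad\sum_s\mu(s)b(s)=0 .$$

**Proposition 5.** *Suppose $G$ has a nonzero harmonic cocycle for a representation with no nonzero finite-dimensional subrepresentation. Then the hypothesis of Lemma 3(b) holds.*

Normalize $\mathbb E|b(X_1)|^2=1$ and put $\psi=|b|^2$. The idea is that $\psi$ grows at rate $1$ along the random walk, but at rate $2$ when a typical element is conjugated by the walk.

Let $\rho=\pi\otimes\pi$ and $\Pi=\sum_s\mu(s)\rho(s)$. By hypothesis, $\rho$ has no nonzero invariant vector. As in (W1), $\Pi^n\to0$ strongly.

We use the following results of Erschler and Ozawa [EO, Theorem A and its proof in §2]:
$$\mathbb E\psi(X_n)=n,\qquad\mathbb E\psi(X_n)^2\le Cn^2,\qquad\psi(X_n)/n\to1\ \text{ in probability},\tag{5}$$
and
$$\Theta_n:=\mathbb E\,b(X_n)\otimes b(X_n)=\sum_{i=0}^{n-1}\Pi^i\Theta_1 .$$
The last identity implies
$$\mathbb E\langle w,b(X_n)\rangle^2\le\|\Theta_n\|\,|w|^2\quad(w\in\mathcal H),\qquad\|\Theta_n\|=o(n).\tag{6}$$

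Throughout this section $C$ denotes constants depending only on $\mu$ and $b$. Put
$$\eta_p=\max_{s\in\operatorname{supp}\mu}\|\Pi^p(b(s)\otimes b(s))\|,$$
so that $\eta_p\to0$. The next lemma shows that weak mixing takes effect on the random vector $b(X_k)$ within a time proportional to $k$.

**Lemma 6.** *Let $S$ and $Y$ be independent, with laws $\mu^k$ and $\mu^{2p}$, where $k,p\ge1$. Then*
$$\mathbb E\langle\pi(Y)b(S),b(S)\rangle^2\le Ck^2\Big(\frac kp+\eta_p+\frac1k\Big).$$

*Proof.* Put $Q=\Pi^p$. The left side equals $\mathbb E\|Q(b(S)\otimes b(S))\|^2$.

We need two estimates for $s\in\operatorname{supp}\mu$. The spectrum of $\Pi$ lies in $[-1+2\mu(e),1]$, so for every $V\in\mathcal H\otimes\mathcal H$,
$$\sum_s\mu(s)\|(\rho(s)-1)QV\|^2=2\langle(1-\Pi)\Pi^{2p}V,V\rangle\le\frac Cp\|V\|^2 .$$
Taking adjoints and using the symmetry of $\mu$ gives
$$\|Q(\rho(s)-1)\|\le C/\sqrt p.\tag{7}$$
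Next, for $w\in\mathcal H$, the Cauchy–Schwarz inequality gives
$$\|Q(w\otimes b(s))\|^2=\mathbb E\big[\langle\pi(Y)w,w\rangle\langle\pi(Y)b(s),b(s)\rangle\big]\le\eta_p|w|^2.\tag{8}$$
The same bound holds for $b(s)\otimes w$.

Realize $S$ as $s_k\cdots s_1$. Put $v_i=b(s_i\cdots s_1)$ and $V_i=v_i\otimes v_i$, with $v_0=0$. Let $\mathbb E_i$ denote conditional expectation given $s_1,\dots,s_i$.

Write $s=s_{i+1}$ and $u=\pi(s)^{-1}b(s)=-b(s^{-1})$. Then $v_{i+1}=\pi(s)(v_i+u)$, so
$$V_{i+1}=\rho(s)V_i+\rho(s)(v_i\otimes u+u\otimes v_i)+b(s)\otimes b(s).\tag{9}$$
Since $\mathbb E_iu=0$, we may replace $\rho(s)$ by $\rho(s)-1$ in the middle term when applying $\mathbb E_i$. By (7),
$$\mathbb E_iQV_{i+1}=\Pi QV_i+r_i,\qquad\|r_i\|\le C|v_i|/\sqrt p+\eta_p .$$

Let $\Delta_i=QV_{i+1}-\mathbb E_iQV_{i+1}$. Note that $\rho(s)(v_i\otimes u)=\pi(s)v_i\otimes b(s)$. For $i<k$, equations (5) and (7)–(9) give
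$$\mathbb E\|\Delta_i\|^2\le\mathbb E\|QV_{i+1}-QV_i\|^2\le C\Big(\frac{k^2}p+k\eta_p+1\Big).$$

Solving the recursion,
$$QV_k=\sum_{i=0}^{k-1}\Pi^{k-1-i}(r_i+\Delta_i).$$
The terms $\Pi^{k-1-i}\Delta_i$ are martingale differences, hence orthogonal in $L^2$. Using the triangle inequality for the terms $r_i$, we obtain
$$\mathbb E\|QV_k\|^2\le Ck^2\Big(\frac kp+\eta_p^2\Big)+Ck\Big(\frac{k^2}p+k\eta_p+1\Big).$$
Since $\eta_p$ is bounded, the lemma follows. ∎

*Proof of Proposition 5.* Put
$$J_k(y,x)=\psi(x^{-1}yx)-\psi(y)-2k .$$
With $v=b(x)$, the cocycle identity gives $\pi(x)b(x^{-1}yx)=b(y)+\pi(y)v-v$. Expanding the square,
$$J_k(y,x)=2(|v|^2-k)-2\langle b(y)+b(y^{-1}),v\rangle-2\langle\pi(y)v,v\rangle.\tag{10}$$

Given $F$ and $\varepsilon$, fix an integer $r>2|F|/\varepsilon$. Let $L$ be a large integer, to be chosen below, and let $N\to\infty$ through even integers. Put
$$n_i=(L+i)N\qquad(1\le i\le r).$$

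Let $k\in\{N,2N,\dots,rN\}$. In (10), take $y=X_{n_i}$ and an independent $x=S_k$ of law $\mu^k$.

- The first term is $o(N)$ in probability, by (5).
- The second term has second moment at most $Cn_i\|\Theta_k\|=o(N^2)$, by (5) and (6).
- The third term has second moment at most $(Cr^3/L+o(1))N^2$, by Lemma 6.

Therefore
$$\limsup_N\mathbb P\big(|J_k(X_{n_i},S_k)|>N/2\big)\le Cr^3/L .$$

Let $E_i$ be the set of $y\in G$ such that $|\psi(y)-n_i|\le N/10$ and
$$\mathbb P\big(|J_k(y,S_k)|>N/2\big)\le r^{-2}\qquad\text{for all }k\in\{N,2N,\dots,rN\}.$$
By (5) and Markov's inequality, $\limsup_N\mu^{n_i}(G\setminus E_i)\le Cr^6/L$. Fix $L$ so that this bound is less than $\varepsilon$. Then $\mu^{n_i}(E_i)\ge1-\varepsilon$ for all $i$ and all large $N$.

Now let $a\in F$ and $Y_n=c_a(X_n)$. Suppose $Y_{n_i}\in E_i$ and $Y_{n_j}\in E_j$ with $i<j$, and put $k=n_j-n_i\ge N$. Then $\psi(Y_{n_j})-\psi(Y_{n_i})$ is within $N/5$ of $k$. It therefore differs from $2k$ by more than $N/2$. By (3) and the definition of $E_i$, this joint event has probability at most $r^{-2}$.

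By (4), $\sum_i\mathbb P(c_a(X_{n_i})\in E_i)\le2$. Summing over $a\in F$, we find an index $i$ with
$$\sum_{a\in F}\mathbb P\big(c_a(X_{n_i})\in E_i\big)\le\frac{2|F|}r<\varepsilon .$$
Take $n=n_i$ and $E=E_i$. ∎

## 7. Completion of the proofs

**Proof of Theorem A(2) and (3).** Let $G$ be finitely generated and not virtually abelian.

*Case 1: $h>0$.* Proposition 4 and Lemma 3(a) give a null set that forces mild mixing.

*Case 2: there is a surjective homomorphism $\chi:G_0\to\mathbb Z$, with $G_0$ of finite index.* For $a\in G_0$, the coset $N_a=a\ker\chi$ is null by (W1), and it contains $c_a(G_0)$. Lemma 3(a) again gives a null set.

*Case 3: neither holds.* We use the dichotomy for harmonic cocycles that underlies Ozawa's proof of Gromov's theorem [O].

Since $h=0$, the group is amenable [KV]. Being infinite, it does not have property (T). By the theorem of Mok, Korevaar–Schoen and Shalom, a finitely generated group without property (T) has a nonzero $\mu$-harmonic cocycle $b$; see [EO] or [O].

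Suppose the projection of $b$ to some finite-dimensional invariant subspace were nonzero. This projection is a harmonic cocycle, so its mean square at $X_n$ grows linearly, and it is unbounded. The associated affine action then maps $G$ onto an infinite amenable linear group. By the Tits alternative, that group is virtually solvable. An infinite finitely generated virtually solvable group has a finite-index subgroup mapping onto $\mathbb Z$. This would put us in Case 2.

So $b$ takes values in the orthogonal complement of all finite-dimensional invariant subspaces. Proposition 5 and Lemma 3(b) give a lower null set that forces mild mixing.

It remains to check the classes listed in (3). Non-amenable groups have $h>0$ [KV]. Finitely generated linear groups are non-amenable or virtually solvable, by the Tits alternative.

An infinite finitely generated elementary amenable group has a finite-index subgroup mapping onto $\mathbb Z$, by the standard transfinite induction. Such a group is either abelian or an extension of groups of lower elementary class. In the latter case, apply the induction hypothesis to the quotient if it is infinite, and to the finite-index kernel otherwise. ∎

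**Proof of Theorem B.** Virtually abelian groups were treated in §3, where the obstructing set was null. For all other groups, apply Theorem A(2) and (3), since a rigid action is not mildly mixing. ∎

**Remark.** In Case 2, the proof applies (W3) only to cosets of infinite-index subgroups. These have density zero along every Følner sequence, and the proof of (W3) works for any sequence of finitely supported probability measures. So if $G$ is finitely generated, elementary amenable and not virtually abelian, the set forcing mild mixing can also be chosen of density zero along any prescribed Følner sequence.
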